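\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\title{\Large\bf An optimal uniqueness criterion for crossing limit cycles of nonsmooth Li\'enard systems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Chen and Chen [arXiv:1910.07964] proved that a nonsmooth Li\'enard system has at most one crossing limit cycle if two functions attached to its right and left halves agree exactly once and an additional monotonicity hypothesis holds. We show that this hypothesis cannot be dropped, and we find the exact condition on the right half that replaces it. If the condition holds, uniqueness holds for every admissible left half, with no assumption on the equilibria. If it fails, arbitrarily many crossing limit cycles occur. The condition is satisfied when $(f/g)^{1/3}$ is a convex function of $F$, and the exponent $1/3$ is optimal. As an application, we strengthen the recent bound of three crossing limit cycles for planar piecewise linear systems with a switching line: three is also the bound when multiplicities and sliding cycles are counted.
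\vskip 0.2cm
{\bf Keywords:} Li\'enard systems, limit cycles, uniqueness, piecewise linear systems, sliding cycles
\end{abstract}

\section{Introduction and main results}

Oscillators with a switch, such as relay circuits and power converters, often lead to the nonsmooth Li\'enard system
\begin{equation}\label{LS}
(\dot x,\dot y)=
\begin{cases}
(F^+(x)-y,\ g^+(x))&\text{if } x>0,\\
(F^-(x)-y,\ g^-(x))&\text{if } x<0,
\end{cases}
\end{equation}
where $F^\pm,g^\pm\in C^\infty(\mathbb R)$ and $F^\pm(0)=0$. We write $f^\pm=(F^\pm)'$ and call the two halves the {\it right system} and the {\it left system}. A {\it crossing periodic orbit} is a periodic orbit that meets the $y$-axis, and does so only at points with $y\neq0$. It is a {\it crossing limit cycle} if it is isolated. We always assume
\begin{description}
\item[(A1)] $f^+(x)>0$ for $x>0$ and $f^-(x)<0$ for $x<0$.
\end{description}
Then $p=F^\pm(x)$ is a coordinate in each half plane, with range $(0,p^\pm)$, where $p^\pm=F^\pm(\pm\infty)$. Put $\bar p=\min\{p^+,p^-\}$ and define
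$$
\varphi^\pm(F^\pm(x))=\frac{g^\pm(x)}{f^\pm(x)}\quad(\pm x>0),\qquad \Delta=\varphi^+-\varphi^-\ \text{ on }(0,\bar p).
$$

The use of $\Delta$ to prove uniqueness goes back, for smooth systems, to Coppel \cite{Co}. Dumortier and Li \cite{DL} treated cycles around several equilibria, and Llibre, Ponce and Torres \cite{LPT} treated (\ref{LS}) with one equilibrium. Li, Chen and Chen \cite[Theorem 1.2]{LCC} extended these results as follows. Suppose that $\varphi^\pm$ have finite limits at $0$, that $\varphi^+(p)(p-p_e)>0$ for some $p_e\ge0$ and all $p\ne p_e$, and that $\Delta$ is negative near $0$ and has exactly one zero $p_*$. Suppose also that one of the following holds (we keep their labels).
\begin{description}
\setlength{\itemsep}{0mm}
\item[(H4)] $p_*\ge p_e$ and $\varphi^+(p)/p$ is decreasing for $p>p_*$.
\item[(H5)] $(\varphi^-)'(p_2)<(\varphi^+)'(p_1)$ whenever $p_2>p_1\ge p_*$.
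\end{description}
Then system (\ref{LS}) has the property
\begin{description}
\item[(U)] there is at most one crossing periodic orbit, and such an orbit is hyperbolic and stable.
\end{description}
Criteria of another kind were given recently by Cao, Chen and Tang \cite{CCT}. They concern a single potential well and restrict $f/g$, as a function of the potential, on both sides.

Hypothesis (H4) forces $\varphi^+$ to grow at most linearly, and (H5) does the same for $\varphi^-$. One would like to know whether they can be removed and, if not, what is really needed. We answer both questions. Our assumption on $\Delta$ is weaker than the one above.
\begin{description}
\item[(A2)] There is $p_*\in[0,\bar p]$ such that $\Delta\le0$ on $(0,p_*)$ and $\Delta\ge0$ on $(p_*,\bar p)$, and $\Delta$ does not vanish identically on any interval $(0,\varepsilon)$.
\end{description}
Given the right system, we call a left system {\it admissible} if (A1) and (A2) hold and $p^-\le p^+$. The last inequality says that $\varphi^+$ is defined wherever $\varphi^-$ is. It is implicit in the treatment of (H4) in \cite{LCC}.

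An {\it arc} of the right system is a piece of orbit in $x>0$ that joins the negative $y$-axis to the positive $y$-axis. Its {\it height} $h$ is the maximum of $F^+(x)$ on it, and $\mathcal H$ denotes the open set of all heights. For $0\le p<h$, the arc of height $h$ meets the vertical line $F^+(x)=p$ at two points $y=p-u$ and $y=p+v$, with $u,v>0$. Let $\tau$ be the integral $\int f^+dt$ along the arc between these points, and set
$$
Q(p,h)=\frac{e^\tau/u+1/v}{e^\tau-1}.
$$
The following condition involves the right system only.
\begin{description}
\item[(M)] $\partial Q/\partial h\le0$ for all $h\in\mathcal H$ and $0<p<h$.
\end{description}

\begin{thm}\label{main}
Fix a right system with $f^+(x)>0$ for $x>0$, and let $n$ be any positive integer.
\begin{description}
\setlength{\itemsep}{0mm}
\item[\rm(i)] If {\rm(M)} holds, then {\rm(U)} holds for every admissible left system.
\item[\rm(ii)] If {\rm(M)} fails, then there is an admissible left system such that $\Delta$ has exactly one zero and {\rm(\ref{LS})} has at least $n$ hyperbolic crossing limit cycles.
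\item[\rm(iii)] If $\mathcal H\ne\emptyset$, then there is a left system satisfying {\rm(A1)} and $p^-=p^+$ such that $\Delta$ has exactly two zeros and {\rm(\ref{LS})} has at least $n$ hyperbolic crossing limit cycles.
\end{description}
\end{thm}

Thus (M) is necessary and sufficient for a right system to give uniqueness with all admissible left systems. Nothing is assumed about the zeros of $g^\pm$ or the limits of $\varphi^\pm$ at $0$. By (iii), no hypothesis on the right system alone bounds the number of cycles once $\Delta$ may change sign twice. The next theorem gives a test for (M) that requires no knowledge of the orbits.

\begin{thm}\label{third}
\begin{description}
\setlength{\itemsep}{0mm}
\item[\rm(i)] If $\{p:\varphi^+(p)>0\}$ is an interval and $(\varphi^+)^{-1/3}$ is convex on it, then {\rm(M)} holds.
\item[\rm(ii)] For every $\delta>1/3$ there is a right system with $F^+(x)=x$, $\varphi^+>0$ and $(\varphi^+)^{-\delta}$ convex for which {\rm(M)} fails. The systems with $n$ crossing limit cycles given by Theorem~{\rm\ref{main}(ii)} can then be chosen to satisfy all hypotheses of {\rm\cite[Theorem 1.2]{LCC}} except {\rm(H4)} and {\rm(H5)}.
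\end{description}
\end{thm}

Part (i) covers every $\varphi^+$ that is log-concave on its interval of positivity, such as affine functions, $p^k-c$ with $k>0$ and $c\geq0$, or $e^p$. For instance, $F^\pm=|x|$, $\varphi^+=p^3-p$ and $\varphi^-=p^3-2p+3$ give a system with property (U) that satisfies neither (H4) nor (H5).

If the condition is allowed to involve both halves, (H4) and (H5) can be merged into one weaker inequality.

\begin{thm}\label{two}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that there is $c\ge p_*$ such that either $c=p_*$ or $\varphi^+\le0$ on $(0,c)$, and
\begin{equation}\label{twopoint}
\frac{\varphi^-(p_2)}{p_2-c}\le\frac{\varphi^+(p_1)}{p_1-c}\qquad\text{whenever } c<p_1\le p_2,\ p_1<p^+,\ p_2<p^-.
\end{equation}
Then {\rm(U)} holds.
\end{thm}

We check at the end of Section 2 that this contains \cite[Theorem 1.2]{LCC}.

Our application concerns the piecewise linear Filippov system
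\begin{equation}\label{PL}
\dot z=A^\pm z+b^\pm\quad\text{if }\pm x>0,\qquad z=(x,y)^\top,\quad A^\pm=(a^\pm_{ij})\in\mathbb R^{2\times2},\quad b^\pm\in\mathbb R^2 .
\end{equation}
If $a_{12}^+a_{12}^-\le0$, it has no crossing periodic orbits \cite{FPT} and at most two sliding ones \cite{LC}, so we assume $a_{12}^+a_{12}^->0$. Without a sliding set there is at most one crossing limit cycle \cite{LCC,CFN1}. With a sliding set there can be three \cite{LP}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN2} proved the upper bound eight, and Xu and Yu \cite{XY} recently lowered it to three. These bounds count crossing cycles only. Li and Chen \cite{LC} showed that one sliding cycle can coexist with two crossing ones, and two sliding cycles with at most one. Cardoso, Llibre, Novaes and Tonon \cite{CLNT} asked whether one sliding cycle can coexist with three crossing ones.

Let $N_c$ be the number of crossing limit cycles of (\ref{PL}), counted with multiplicity. Let $N_s$ be the number of isolated simple closed orbits that contain a non-crossing point of the line $x=0$. These are the sliding cycles and the critical crossing cycles. A focus of a subsystem is {\it real} if it lies in the open half plane of that subsystem.

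\begin{thm}\label{linear}
System {\rm(\ref{PL})} with $a_{12}^+a_{12}^->0$ satisfies $N_c+N_s\le3$. Moreover, $N_c\le2$ unless exactly one of the two subsystems has a real focus.
\end{thm}

The bound three is attained \cite{LP,LC}, and the answer to the question in \cite{CLNT} is negative. The second assertion extends the theorem of Chen and Liu \cite{CL} on two nodes, and the bound of Arakaki and Panazzolo \cite{AP} on the multiplicity of a single cycle when both subsystems are diagonalizable. Our count of crossing cycles uses the reduction of Xu and Yu; Section 3 says what is taken from them.

Section 2 proves Theorems~\ref{main}, \ref{third} and \ref{two}. Section 3 proves Theorem~\ref{linear}.

\section{Proofs of Theorems~\ref{main}, \ref{third} and \ref{two}}

The change $(x,t)\to(-x,-t)$ turns the left system into a right system whose function $\varphi$ is $\varphi^-$. We use it to speak of left arcs. So we first study one right system and omit the sign $+$. In the coordinates $(p,y)$ and the time $ds=f\,dt$ it reads
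$$
dp/ds=p-y,\qquad dy/ds=\varphi(p),
$$
and has divergence $1$. The function $\varphi$ is integrable at $0$, because $\varphi\,dp=g\,dx$.

An arc first meets the line $y=p$ at a point $(h,h)$ with $\varphi(h)>0$. On the two branches issuing from this point, put $U=u^2/2$, $V=v^2/2$, $S=V-U$, $\sigma=u+v$, $\xi=1/u$ and $\eta=1/v$. Subscripts $p$ and $h$ denote partial derivatives. Then
\begin{equation}\label{branch}
U_p=u-\varphi,\qquad V_p=-v-\varphi,\qquad S=\int_p^h\sigma\,dp .
\end{equation}
In particular $v>u$, so the arc does not turn a second time. We have $\tau=\tau_1+\tau_2$ with $\tau_1=\int_p^h\xi\,dp$ and $\tau_2=\int_p^h\eta\,dp$. Liouville's formula gives
\begin{equation}\label{var}
U_h=\varphi(h)e^{-\tau_1},\qquad V_h=\varphi(h)e^{\tau_2},\qquad S_h=(e^\tau-1)U_h>0 .
\end{equation}
These quantities are smooth functions of $(x,h)$, so they and their $h$-derivatives are continuous up to $p=0$. The {\it half map} $R:U(0,h)\mapsto V(0,h)$ is increasing, with derivative $e^{\tau(0,h)}$. A crossing periodic orbit consists of a right arc and a left arc with common endpoints, and its multiplier is $\exp(\tau^+(0)-\tau^-(0))$.

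We use two elementary facts repeatedly. First, for branches belonging to two functions $\varphi$ and $\tilde\varphi$,
\begin{equation}\label{comp}
(\tilde U-U)_p=\frac{2(\tilde U-U)}{\tilde u+u}+\varphi-\tilde\varphi,\qquad
(\tilde V-V)_p=-\frac{2(\tilde V-V)}{\tilde v+v}+\varphi-\tilde\varphi .
\end{equation}
The coefficients are integrable up to a turning point. Hence, after multiplication by a positive factor, each difference has a derivative with the sign of $\varphi-\tilde\varphi$.

Second, let $h_0\in\mathcal H$, $h>h_0$ and $\varphi(h)>0$. If $u$ and $v$ stay positive on $[h_0,h)$ along the orbit through $(h,h)$, then $h\in\mathcal H$, because this orbit cannot cross the arc of height $h_0$. By (\ref{branch}) this is the case when $\varphi>0$ on $[h_0,h]$.

Now define
$$
\kappa=\xi^2-\xi\eta+\eta^2,\qquad J=\tau_h+\kappa S_h .
$$
From (\ref{var}) we find $Q_h=-e^\tau(e^\tau-1)^{-2}(\xi+\eta)J$. Therefore
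\begin{equation}\label{MJ}
\text{(M) is equivalent to } J\ge0 .
\end{equation}
Since $u=\sigma/2-S/\sigma$ and $v=\sigma/2+S/\sigma$,
\begin{equation}\label{Phi}
\xi+\eta=\Phi(\sigma,S):=\frac{4\sigma^3}{\sigma^4-4S^2}=4\sum_{k\ge0}(2S)^{2k}\sigma^{-4k-1}.
\end{equation}
On $\sigma^2>2S\geq0$ the function $\Phi$ is increasing in $S$ and strictly convex in $\sigma$. Also $\Phi_\sigma=-\kappa$, because $u\,du=v\,dv$ at fixed $S$. Finally, differentiation using (\ref{branch}) gives
\begin{equation}\label{kappap}
\begin{aligned}
-\kappa_p&=(\xi-\eta)(2\xi^2+\xi\eta+2\eta^2)-\varphi\,[\xi^4+\eta^4+(\xi-\eta)(\xi^3-\eta^3)],\\
J_p&=[\kappa_p-\xi\eta(\xi-\eta)]\,S_h .
\end{aligned}
\end{equation}
As $\xi>\eta$, both $\kappa_p$ and $J_p$ are negative wherever $\varphi\le0$.

\begin{lm}\label{flux}
Let two arcs start with $U=U_1$ and $U=U_2>U_1$ on the $y$-axis. For $U\in[U_1,U_2]$, let $\Theta(U)\in(0,\infty]$ be the integral $\int f\,dt$ along the forward orbit of $(0,-\sqrt{2U})$ up to its first return to the $y$-axis, or over all positive time if it does not return. Then $\Theta$ is continuous, it is finite exactly when the orbit forms an arc, and
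$$
R(U_2)-R(U_1)\ge\int_{U_1}^{U_2}e^{\Theta(U)}dU .
$$
\end{lm}

\begin{proof}
The compact region between the two arcs meets the $y$-axis in two transversal segments. An orbit entering through the lower one either leaves through the upper one and forms an arc, or eventually stays in a compact subset of $x>0$, in which case $\Theta=\infty$. Continuity follows from transversality in the first case and from continuous dependence in the second. By Liouville's formula these orbits sweep out a set of area $\int(e^\Theta-1)dU$ in the $(p,y)$-plane. By (\ref{branch}) the whole region has area $R(U_2)-R(U_1)-(U_2-U_1)$.
\end{proof}

For a crossing periodic orbit, let $h_0$ and $h_1$ be the heights of its right and left arcs. We mark their data by $+$ and $-$, and write $\delta U=U^--U^+$, and similarly $\delta V$ and $\delta S$. These differences vanish at $p=0$.

\begin{lm}\label{geo}
Under {\rm(A1)} and {\rm(A2)}, every crossing periodic orbit satisfies $0<p_*<h_0<h_1$. Moreover, $\delta U,\delta V\le0$ on $[0,p_*]$ and $\delta S\ge0$ on $[0,h_0]$, and none of these three functions vanishes identically near $0$.
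\end{lm}

\begin{proof}
By (\ref{comp}) and (A2), up to positive factors, $\delta U$ and $\delta V$ are nonincreasing before $p_*$ and nondecreasing after it. They are not identically zero near $0$. So if one of them is nonpositive at some point, it is nonpositive to the left of that point.

If $h_1\le h_0$, then $\delta U,\delta V\le0$ at $h_1$, and hence on $[0,h_1]$. This gives $S^-(0)<S^+(0)$, which is false. Thus $h_1>h_0$, and $\delta U,\delta V,\delta S$ are positive at $h_0$. In particular $p_*<h_0$. If $p_*=0$, then $(\delta S)'=\sigma^+-\sigma^-\le0$, contradicting $\delta S(h_0)>0$. So $p_*>0$, and $\delta S>0$ on $(0,p_*]$.

Suppose that $\delta S$ is negative somewhere, and let $p_1<h_0$ be its next zero. At $p_1$ we have $\delta U=\delta V$ and $\sigma^+\ge\sigma^-$, so $\delta U=\delta V\le0$. Then $\delta U,\delta V\le0$ on $[0,p_1]$, so $\delta S\ge0$ there, a contradiction.
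\end{proof}

\begin{lm}\label{global}
Assume {\rm(A1)}. Suppose that every crossing periodic orbit satisfies $\tau^+(0)<\tau^-(0)$, and that $R^+$ is defined on the whole interval between the initial values of any two such orbits. Then {\rm(U)} holds.
\end{lm}

\begin{proof}
Hyperbolicity and stability follow from the formula for the multiplier. Suppose that there are two periodic orbits, with initial values $U_1<U_2$. Let $\mathcal D\subset[U_1,U_2]$ be the domain of $R^-$, and let $d=R^--R^+$ on $\mathcal D$. By Lemma~\ref{flux}, $\mathcal D$ is relatively open and dense, and
$$
d(U'')-d(U')\ge\int_{U'}^{U''}(e^{\Theta^-}-e^{\Theta^+})dU\qquad\text{for } U'<U''\text{ in }\mathcal D .
$$
The integrand is positive near each zero of $d$ and near each point outside $\mathcal D$. Near any other point, $d$ has constant sign. So every point of $[U_1,U_2]$ has a neighborhood on which the sign of $d$ is nondecreasing. By compactness and density, the sign of $d$ is nondecreasing on $\mathcal D$. But $d>0$ just to the right of $U_1$, while $d(U_2)=0$.
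\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}(i)}]
{\bf Step 1}. {\it Under {\rm(M)}, the domain of $R^+$ and the set $\mathcal H$ are intervals.}

Take two right arcs as in Lemma~\ref{flux}. On every arc between them, $\kappa\le\xi^2\le C:=1/(2U_1)$ at $p=0$. By (\ref{MJ}), $\tau(0,h)+CS(0,h)$ is locally nondecreasing in $h$. Suppose that $\Theta=\infty$ somewhere in $[U_1,U_2]$, and let $\bar U$ be the largest such point. Then $\Theta\le\Theta(U_2)+C(R^+(U_2)-U_2)$ on $(\bar U,U_2]$, contrary to the continuity of $\Theta$. So all the orbits in between are arcs, and their heights fill an interval.

{\bf Step 2}. {\it We match the left arc of a periodic orbit with right arcs of equal area.}

Unmarked functions of $(p,h)$ refer to the family of right arcs. By Lemma~\ref{geo} and $p^-\le p^+$, we have $\varphi^+(h_1)\ge\varphi^-(h_1)>0$. By (\ref{comp}), the right branches issuing from $(h_1,h_1)$ satisfy $u\ge u^-$ and $v\ge v^-$ on $[p_*,h_1]$. Hence $h_1\in\mathcal H$, and $[h_0,h_1]\subset\mathcal H$ by Step 1. The same inequalities hold on $[0,p_*]$, since there $u(p,h_1)>u^+\ge u^-$ and $v(p,h_1)>v^+\ge v^-$. Therefore $S(p,h_1)\ge S^-(p)$ on $[0,h_1]$.

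On the other hand, $S(p,h_0)\le S^-(p)$ for $p\le h_0$ by Lemma~\ref{geo}, and $S(p,p)=0$ for $p\ge h_0$. Since $S_h>0$, the equation
$$
S(p,h(p))=S^-(p),\qquad 0\le p<h_1,
$$
defines a continuous function $h(p)\in[h_0,h_1]$ with $h(p)>p$, which is smooth for $p>0$. It satisfies $h(0)=h_0$ and $h(p)\to h_1$ as $p\to h_1$. From now on, unmarked functions are evaluated at $(p,h(p))$. Differentiation gives
\begin{equation}\label{hprime}
S_h\,h'=\sigma-\sigma^- .
\end{equation}

Let $w=U-U^-=V-V^-$. The differences $u-u^-$ and $v-v^-$ are positive multiples of $w$. So (\ref{branch}) and (\ref{hprime}) give
$$
w'=u-u^-+\frac{U_h}{S_h}(\sigma-\sigma^-)-\Delta=k(p)\,w-\Delta,
$$
where $k$ is positive and continuous on $[0,h_1)$. As $w(0)=0$ and $\Delta\le0$ on $(0,p_*)$, we get $w\ge0$ on $[0,p_*]$. If $w$ were negative at a later point, it would decrease from there on, whereas $w\to0$ as $p\to h_1$. Hence $w\ge0$ everywhere, and $h'\ge0$.

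{\bf Step 3}. {\it We compare the times.}

By the convexity of $\Phi$ in $\sigma$ and by (\ref{hprime}),
$$
\frac{d}{dp}\bigl[\tau(p,h(p))-\tau^-(p)\bigr]
=\tau_hh'+\Phi(\sigma^-,S)-\Phi(\sigma,S)
\ge\tau_hh'+\kappa(\sigma-\sigma^-)=Jh'\ge0 .
$$
The first inequality is strict wherever $h'\ne0$, and such points exist because $h_1>h_0$. The bracket tends to $0$ as $p\to h_1$. So it is negative at $p=0$, that is, $\tau^+(0)<\tau^-(0)$. Step 1 and Lemma~\ref{global} now give (U).
\end{proof}

We record the behavior of $\tau_h$ near a turning point. There the arc is a smooth graph $p=P(y,h)$, and $\tau=\int_{p-u}^{p+v}dy/\varphi(P(y,h))$. Hence, as $p\to h$,
\begin{equation}\label{tip}
\tau_h=\frac{\sigma_h}{\varphi(p)}+O(\sigma),\qquad u\sim v\sim\sqrt{2\varphi(h)(h-p)},\qquad u_h\sim v_h\sim\frac{\varphi(h)}{u}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{main}(ii) and (iii)}]
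For a bounded smooth function $\chi$ and small $\varepsilon>0$, take
$$
F^-(x)=F^+(-x),\qquad g^-(x)=-g^+(-x)+\varepsilon f^+(-x)\chi(F^+(-x)).
$$
Then (A1) holds, $p^-=p^+$ and $\Delta=\varepsilon\chi$. At fixed height $h$ and at $\varepsilon=0$, (\ref{comp}) gives
$$
\partial_\varepsilon U^-(0)=-\int_0^he^{\tau_1(p)-\tau_1(0)}\chi\,dp,\qquad
\partial_\varepsilon V^-(0)=-\int_0^he^{\tau_2(0)-\tau_2(p)}\chi\,dp .
$$
Define $K(p,h)=e^{\tau_1}-e^{-\tau_2}>0$ for $p<h$ and $K(p,h)=0$ for $p\ge h$. At the point $U(0,h)$ we obtain
$$
R^--R^+=\varepsilon e^{\tau_2(0,h)}M_\chi(h)+O(\varepsilon^2),\qquad M_\chi(h)=\int K(p,h)\chi(p)\,dp,
$$
in the $C^1$ sense on compact subsets of $\mathcal H$. So simple zeros of $M_\chi$ give hyperbolic crossing limit cycles for small $\varepsilon$. The kernel $K$ is continuous and satisfies $K_p=-QK$. Thus, for $p_1<p_2<h$,
\begin{equation}\label{ratio}
K(p_2,h)/K(p_1,h)=\exp\Bigl(-\int_{p_1}^{p_2}Q(p,h)\,dp\Bigr).
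\end{equation}

We first replace $\chi\,dp$ by a finite sum $\nu$ of point masses. If (M) fails, choose $0<p_1<p_2$ and a compact interval $\mathcal J\subset\mathcal H$ to the right of $p_2$ such that $Q_h>0$ on $[p_1,p_2]\times\mathcal J$. Let $\nu$ have mass $-\lambda$ at $p_1$ and mass $1$ at $p_2$. For (iii), choose these data so that $Q_h<0$, which is possible because $J\to+\infty$ as $p\to h$ by (\ref{tip}). In that case let $\nu$ have mass $\lambda$ at $p_1$ and mass $-1$ at $p_2$. In both cases (\ref{ratio}) shows that, for suitable $\lambda>0$, there are $z<z'$ in $\mathcal J$ such that
\begin{equation}\label{ind}
\operatorname{supp}\nu\subset(0,z),\qquad M_\nu(z)=0,\qquad M_\nu<0\ \text{ on }(z,z'] .
\end{equation}

Given (\ref{ind}), add a positive mass $\ell^{1/4}$ at $z+\ell$, where $\ell>0$ is small. This does not change $M_\nu$ for $h\le z+\ell$, and $M_\nu(z')$ remains negative. At $h=z+2\ell$, the old function is $O(\ell)$. The added term is at least a positive constant times $\ell^{3/4}$, by $K\ge\tau_1$ and (\ref{tip}). So the new function is negative at $z+\ell$, positive at $z+2\ell$ and negative at $z'$. It satisfies (\ref{ind}) with $z$ replaced by its last zero before $z'$. By repetition we obtain $\nu$ for which $M_\nu$ takes alternating signs at $n+1$ points of $\mathcal J$.

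Read from left to right, the masses of $\nu$ change sign once, from $-$ to $+$, in case (ii). They change sign twice in case (iii). Approximate $\nu$ weakly by $\chi\,dp$, where $\chi$ is smooth and bounded on $[0,\infty)$ and has the same sign pattern, with exactly one, respectively two, zeros. These zeros lie in $(0,z')$. The $n+1$ alternating signs persist.

Finally, let $\chi_1\ge0$ be a bump function supported to the left of $\mathcal J$ in the set where $\chi>0$. Then $M_{\chi_1}>0$ on $\mathcal J$. By Sard's theorem applied to $M_\chi/M_{\chi_1}$, there are arbitrarily small $s>0$ for which all zeros of $M_{\chi+s\chi_1}$ in $\mathcal J$ are simple. The function $\chi+s\chi_1$ has the required properties.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{third}(i)}]
Let $I=\{\varphi>0\}$ and fix $h\in\mathcal H\subset I$. By (\ref{kappap}), $J$ increases as $p$ decreases below $\inf I$. So it is enough to prove $J(p_0,h)\ge0$ for $p_0\in I$ with $p_0<h$.

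Along this arc we use the variable $\zeta=\int_p^h\varphi\,dp\in[0,Z]$, where $Z$ corresponds to $p_0$. A prime denotes $d/d\zeta$, and a bar denotes the value at $Z$. Put $\rho=1/\varphi$ and $B=\sigma_h=u_h+v_h$. Then
$$
u'=\xi-\rho,\quad v'=\eta+\rho,\quad (u_h)'=-\xi^2u_h,\quad (v_h)'=-\eta^2v_h,\quad (\tau_h)'=\rho B',\quad (S_h)'=\rho B .
$$
The ratio $v_h/u_h$ increases from $1$, so
\begin{equation}\label{gamma}
0<\gamma:=-\frac{B'}{B}=\frac{\xi^2u_h+\eta^2v_h}{u_h+v_h}\le\frac{\xi^2+\eta^2}{2}.
\end{equation}
Since $(\rho^{-2/3})'=2\,d(\varphi^{-1/3})/dp$, the hypothesis says that $\rho^{-2/3}$ is concave in $\zeta$. With $\Omega=Z-\zeta$, it follows that $\rho\,\Omega^{3/2}$ is nonincreasing.

Let $\zeta_1$ be the largest point of $[0,Z]$ at which $\rho\le\rho(0)$. By concavity, $\rho\le\rho(0)$ on $[0,\zeta_1]$, and $\rho$ is increasing on $[\zeta_1,Z]$. The function $\tau_h-\rho(0)B$ tends to $0$ as $\zeta\to0$ by (\ref{tip}), and its derivative is $(\rho-\rho(0))B'$. Hence
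\begin{equation}\label{start}
\tau_h\ge\rho(0)B\qquad\text{on }(0,\zeta_1].
\end{equation}
If $\zeta_1=Z$ we are done, so assume $\zeta_1<Z$.

{\bf Step 1}. {\it A growth estimate.}

As in \cite{CCT}, we describe the arc by its half-width and its relative asymmetry,
$$
r=\frac{u+v}{2},\qquad \mu=\frac{v-u}{v+u}\in(0,1),\qquad\text{and we put}\quad q=\frac{\mu^2}{1-\mu^2}.
$$
Then
\begin{equation}\label{rq}
\Bigl(\frac{r^2}2\Bigr)'=1+q,\qquad r^2\,\frac{\xi^2+\eta^2}{2}=(1+q)(1+2q),\qquad r^2\kappa=(1+q)(1+4q).
\end{equation}
From $S=2r^2\mu$ and $S'=2\rho r$ we get
\begin{equation}\label{mu}
\frac{d(r^2\mu)}{dr}=\rho r^2(1-\mu^2),\qquad\text{that is,}\qquad r\frac{d\mu}{dr}=\rho r(1-\mu^2)-2\mu .
\end{equation}
We claim that $q/r$ is nondecreasing on $(\zeta_1,Z]$.

Fix $\zeta_2\in(\zeta_1,Z]$ and let $\rho_2=\rho(\zeta_2)$, so that $\rho\le\rho_2$ on $[0,\zeta_2]$. Put $\Psi(\mu)=2\mu/(1-\mu^2)+\mu/2$. By (\ref{mu}), $\mu\le\rho_2r/3$, so $\Psi(\mu)<\rho_2r$ near $\zeta=0$. At a first point of $(0,\zeta_2]$ where $\Psi(\mu)=\rho_2r$, we would have $r\,d\mu/dr\le\mu(1-\mu^2)/2$, and hence
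$$
r\frac{d\Psi(\mu)}{dr}\le\frac{\mu(1+\mu^2)}{1-\mu^2}+\frac{\mu(1-\mu^2)}4<\Psi(\mu)=r\frac{d(\rho_2r)}{dr}.
$$
This is impossible. So $\rho r>\Psi(\mu)$ at $\zeta_2$. By (\ref{mu}) this gives $r\,d\mu/dr>\mu(1-\mu^2)/2$, that is, $r\,dq/dr>q$. The claim follows.

{\bf Step 2}. {\it With $L=Z-\zeta_1$, we have}
\begin{equation}\label{key}
\gamma\le\frac{\bar\kappa L^2+\Omega/2}{L^2-\Omega^2}\qquad\text{\it on }(\zeta_1,Z).
\end{equation}

The right side is decreasing in $L$, and $L-\Omega\le\zeta\le r^2/2$ by (\ref{rq}). So we may replace $L$ by $\Omega+r^2/2$. With $\omega=2\Omega/r^2$, it suffices to prove
\begin{equation}\label{key2}
r^2\gamma\le\frac{r^2\bar\kappa(1+\omega)^2+\omega}{1+2\omega}.
\end{equation}
The right side of (\ref{key2}) is increasing in $\omega$. Let $t=\bar r/r\ge1$. By Step 1, (\ref{gamma}) and (\ref{rq}),
$$
r^2\gamma\le\Bigl(1+\frac{\bar q}t\Bigr)\Bigl(1+\frac{2\bar q}t\Bigr),\qquad
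r^2\bar\kappa=\frac{(1+\bar q)(1+4\bar q)}{t^2},\qquad
\omega\ge\frac{t^2-1}{1+\bar q}.
$$
Therefore (\ref{key2}) follows from
$$
(t+\bar q)(t+2\bar q)(2t^2-1+\bar q)\le(1+4\bar q)(t^2+\bar q)^2+t^4-t^2 .
$$
The right side minus the left side equals
$$
\bar q\,t(4t^3-6t^2+t+3)+\bar q^{\,2}(4t^2-3t+3)+2\bar q^{\,3},
$$
which is positive for $t\ge1$. This proves (\ref{key}).

{\bf Step 3}. {\it Conclusion.}

Consider
$$
Y=\tau_h+\bar\kappa S_h-L^{-2}\,(\rho\,\Omega^{3/2})\,(B\,\Omega^{1/2}).
$$
Since $\rho\,\Omega^{3/2}$ is nonincreasing, (\ref{key}) gives
$$
Y'\ge\frac{\rho B}{L^2}\Bigl[\bar\kappa L^2+\frac\Omega2-\gamma(L^2-\Omega^2)\Bigr]\ge0\qquad\text{on }(\zeta_1,Z).
$$
If $\zeta_1>0$, then $Y(\zeta_1)\ge0$ by (\ref{start}). If $\zeta_1=0$, then $Y\to0$ as $\zeta\to0$ by (\ref{tip}). Hence $J(p_0,h)=Y(Z)\ge0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{third}(ii)}]
Convexity of $\varphi^{-\delta}$ is preserved when $\delta$ increases, so we may assume $1/3<\delta<1/2$. Put $j=1/\delta-1\in(1,2)$, and first consider $\varphi=\Lambda(1-p)^{-j-1}$ for $p<1$.

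Multiply the time $s$ by $\sqrt\Lambda$ and let $\Lambda\to\infty$. The system tends to the conservative equation $d^2p/ds^2+(1-p)^{-j-1}=0$. Hence $Q(0,h)\to1/\mathcal I(h)$, where $\mathcal I$ is the value of $u\tau/2$ at $p=0$ for that equation. With $\ell=1-h$, conservation of energy gives
$$
\mathcal I(h)=(1-\ell^j)^{1/2}\,\ell\int_1^{1/\ell}(1-z^{-j})^{-1/2}dz=1+(C_j-1)\ell+o(\ell)\qquad(\ell\to0),
$$
where $C_j=\int_1^\infty[(1-z^{-j})^{-1/2}-1]\,dz<\infty$. Since $C_2=1$ and $C_j$ is strictly decreasing in $j$, we have $C_j>1$. So there are $h'<h''<1$ with $\mathcal I(h')>\mathcal I(h'')$. For large $\Lambda$ this gives $Q(0,h')<Q(0,h'')$.

Now take $F^+=x$ and $g^+=\Lambda\psi^{-1/\delta}$, where $\psi$ is smooth, positive, convex, nonincreasing and equal to $1-x$ for $x\le h''$. Then $(\varphi^+)^{-\delta}$ is convex, $\mathcal H=(0,\infty)$, and (M) fails. In the proof of Theorem~\ref{main}(ii) we may take $\chi(0)<0$. The resulting systems satisfy the remaining hypotheses of \cite[Theorem 1.2]{LCC}, with $p_e=0$.
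\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{two}}]
Take a crossing periodic orbit. By Lemma~\ref{geo} and $\varphi^+(h_0)>0$, we have $c<h_0<h_1$.

For $p\geq c$ we use a dilation, as in \cite{DL,LCC}. Let $\lambda=(h_1-c)/(h_0-c)>1$. Define $\tilde u,\tilde v,\tilde\varphi$ on $[c,h_0]$ by evaluating $u^-,v^-,\varphi^-$ at $c+\lambda(p-c)$ and dividing by $\lambda$. These functions satisfy (\ref{branch}) and have turning point $h_0$, and $\tilde\varphi\le\varphi^+$ by (\ref{twopoint}). So $\tilde u\le u^+$ and $\tilde v\le v^+$ by (\ref{comp}). The dilation preserves time, and hence $\tau^-(c)\ge\tau^+(c)$.

It remains to compare the times spent in $p\le c$. We show that
$$
X:=\int_0^c\bigl[\Phi(\sigma^-,S^-)-\Phi(\sigma^+,S^+)\bigr]dp>0 .
$$
If $c=p_*$, this follows from $\delta U,\delta V\le0$ in Lemma~\ref{geo}. Otherwise $\varphi^+\le0$ on $(0,c)$, so $(\kappa^+)'<0$ there by (\ref{kappap}). We use $\delta S\ge0$, the properties of $\Phi$ stated after (\ref{Phi}), and $(\delta S)'=\sigma^+-\sigma^-$. They give
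$$
X\ge\int_0^c\kappa^+(\delta S)'dp=\kappa^+(c)\,\delta S(c)-\int_0^c(\kappa^+)'\,\delta S\,dp>0 .
$$
Thus $\tau^+(0)<\tau^-(0)$.

Finally, (\ref{twopoint}) with $p_2=h_1$ shows that $\varphi^+>0$ on $(c,h_0]$. So all numbers between the right heights of two periodic orbits belong to $\mathcal H$, and Lemma~\ref{global} applies.
\end{proof}

To recover \cite[Theorem 1.2]{LCC}, we may assume by Lemma~\ref{geo} that $\Delta$ changes sign at its zero $p_*$. Take $c=\max\{p_*,p_e\}$, and let $\lambda=(p_2-c)/(p_1-c)\ge1$. Under (H4), with $p^-\le p^+$,
$$
\varphi^-(p_2)\le\varphi^+(p_2)\le\varphi^+(p_1)\,p_2/p_1\le\lambda\varphi^+(p_1).
$$
Under (H5), the function $\lambda^{-1}\varphi^-(c+\lambda(p-c))-\varphi^+(p)$ is nonincreasing on $[c,p_1]$, and its value at $c$ is at most $(\lambda^{-1}-1)\varphi^+(c)\le0$. In both cases (\ref{twopoint}) holds.

\section{Application to discontinuous piecewise linear systems}

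By \cite[Proposition 3.1]{FPT}, when $a_{12}^+a_{12}^->0$ there is a homeomorphism, affine on each closed half plane and preserving the line $x=0$, that carries the two subsystems of (\ref{PL}) to those of
\begin{equation}\label{CF}
(\dot x,\dot y)=
\begin{cases}
(t_Rx-y+b,\ d_Rx-a_R)&\text{if }x>0,\\
(t_Lx-y,\ d_Lx-a_L)&\text{if }x<0 .
\end{cases}
\end{equation}
It need not preserve the sliding vector field, but we never use the formula for that field. The change $(t,y)\to(-t,-y)$ reverses the signs of $t_R,t_L,b$. The change $(x,y)\to(-x,b-y)$ exchanges the two subsystems and preserves $b$.

After a shift of $y$ on the right and the change $(x,t)\to(-x,-t)$ on the left, both subsystems take the form
\begin{equation}\label{half}
\dot x=Tx-y,\qquad \dot y=Dx-a,\qquad x>0,
\end{equation}
with $(T_1,D_1,a_1)=(t_R,d_R,a_R)$ and $(T_2,D_2,a_2)=(-t_L,d_L,-a_L)$. For an arc of (\ref{half}) from $(0,-u)$ to $(0,v)$, put $r=(u+v)/2$ and $m=(v-u)/2$. We use the following known facts; see \cite{CF,CFGN}, and \cite[Section 2]{XY} for a summary.

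If arcs exist, then $m$ is an analytic function of $r$ on an open interval, with $|m|<r$ and $|m'|<1$. If $aT=0$, it is linear. If $aT\ne0$, then $m$ and $m''$ have the sign of $T$, and
\begin{equation}\label{W}
\frac{dv}{du}=\frac{uW(-v)}{vW(u)},\qquad W(y)=Dy^2+aTy+a^2,\qquad W(u)>0,\quad W(-v)>0 .
\end{equation}
For $T>0$ there are three cases.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item If $a<0$, the interval begins at $r=0$, where $m$ and $m'$ tend to $0$.
\item If $a=0$, then $T^2<4D$ and $m=\theta_\infty r$, where $\theta_\infty=\tanh\bigl(\pi T/(2\sqrt{4D-T^2})\bigr)$.
\item If $a>0$, then $T^2<4D$, so there is a real focus. The interval is $(\hat r,\infty)$, where $(0,2\hat r)$ is the first return of the orbit tangent to the $y$-axis at the origin. We have $m\to\hat r$ and $m'\to-1$ as $r\to\hat r$. Both $m/r$ and $m'$ tend to $\theta_\infty$ as $r\to\infty$.
\end{itemize}
The case $T<0$ follows by time reversal. Crossing periodic orbits of (\ref{CF}) correspond, with multiplicities, to the zeros of
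$$
d(r)=b+m_1(r)-m_2(r)
$$
on the intersection of the two intervals.

The function $d$, the use of the slope as independent variable, and the crossing argument in Step 2 below appear, in other variables, in Xu and Yu \cite{XY}. They show that $d'$ has at most two distinct zeros. We need multiplicities, and a better bound when $a_1a_2>0$. Theorems~\ref{main} and \ref{third} replace the algebraic part of their proof.

\begin{lm}\label{crit}
Let $T_1,T_2>0$, $a_1a_2\ne0$ and $d'\not\equiv0$. Counted with multiplicity, $d'$ has at most two zeros, and at most one if $a_1a_2>0$.
\end{lm}

\begin{proof}
For one system (\ref{half}) with $T>0$ and $a\ne0$, put
$$
\ell=\log r,\quad \mu=\frac mr\in(0,1),\quad \theta=m'(r),\quad N=\frac{Duv}{a^2},\quad E=\frac{(1-\mu^2)(1+N)}{\mu}.
$$
By (\ref{W}) we may parametrize the arcs by $s$ so that $du/ds=W(u)/(a^2u)$ and $dv/ds=W(-v)/(a^2v)$. Then $d\ell/ds=(1+N)/(uv)>0$, so $E>0$. Also $\frac{d}{ds}\log\frac{dv}{du}=u^{-2}-v^{-2}$. Using $dv/du=(1+\theta)/(1-\theta)$ and $uv=r^2(1-\mu^2)$, we obtain
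\begin{equation}\label{sys}
\frac{d\mu}{d\ell}=\theta-\mu,\qquad \frac{d\theta}{d\ell}=\frac{2(1-\theta^2)}{E},\qquad \frac{dE}{d\ell}=E\,G(\mu,\theta,E),
\end{equation}
where
$$
G=\frac{3+\mu^2-4\mu\theta}{1-\mu^2}-\frac{\theta+2/E}{\mu}+\frac{2\theta}{E}.
$$
We regard $\ell_i,\mu_i,E_i$, for $i=1,2$, as functions of $\theta$ on the common interval $\mathcal I$ of slopes. The zeros of $d'$ correspond, with multiplicities, to those of $\ell_1-\ell_2$, and
\begin{equation}\label{ell}
\frac{d(\ell_1-\ell_2)}{d\theta}=\frac{E_1-E_2}{2(1-\theta^2)}.
\end{equation}

{\bf Step 1}. {\it We may assume $\mu_1>\mu_2$ on $\mathcal I$.}

For $T>0$, system (\ref{half}) has $\varphi=Dp/T^2-a/T$. Suppose that the graphs of $m$ for two such systems are tangent at a point. Then the two systems form a system (\ref{LS}) with a nonhyperbolic crossing periodic orbit. If their functions $\varphi$ were different, (A2) would hold after a suitable labeling, contradicting Theorems~\ref{main}(i) and \ref{third}(i). So tangent graphs belong to the same $\varphi$, and they coincide.

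Multiplying $a$ by a positive number dilates the graph of $m$. Hence, if $\mu_1=\mu_2$ at some $\theta$, the two graphs are dilates of each other. Then $\ell_1-\ell_2$ is a nonzero constant and $d'$ has no zeros. We exclude this case from now on and label the systems so that $\mu_1>\mu_2$.

If $a<0$, convexity gives $\mu<\theta$. If $a>0$, the graph of $m$ cannot be tangent to a line through the origin with slope in $(0,1)$, since that line is the graph for a system with $a=0$. So $\mu\ne\theta$, and the limits at $\hat r$ show that $\mu>\theta$.

{\bf Step 2}. {\it At every zero of $E_1-E_2$ its derivative is positive.}

By (\ref{sys}) it is enough to show that
$$
G_\mu=\frac{8\mu-4\theta(1+\mu^2)}{(1-\mu^2)^2}+\frac{\theta+2/E}{\mu^2}>0\qquad\text{for }0<\mu<1,
$$
at the common values of $\theta$ and $E$. This expression is affine in $\theta$. It is positive at $\theta=0$, and at $\theta=1$ it exceeds $\mu^{-2}-4(1+\mu)^{-2}>0$. This settles the case $\theta\ge0$.

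The case $\theta<0$ occurs only for $a>0$, and it suffices to prove $H:=\theta+2/E>0$. At a zero of $H$ we have $\theta<0$, and (\ref{sys}) gives
$$
\frac{dH}{d\ell}=\frac2E\Bigl(1-\frac{3+\mu^2-4\mu\theta}{1-\mu^2}\Bigr)<0 .
$$
So $H$ stays negative after a zero. But $\theta$ increases to $\theta_\infty>0$, so $H$ is eventually positive. Hence $H>0$ throughout.

Consequently $E_1-E_2$ has at most one zero $\theta_0$. It is simple, and the sign changes there from $-$ to $+$. The first assertion follows from (\ref{ell}) and Rolle's theorem.

{\bf Step 3}. {\it If $a_1a_2>0$, then $\theta_0$ does not exist.}

Let $a_1,a_2<0$. On $(0,\theta_0)$ we would have $E_1<E_2$ and $0<\theta-\mu_1<\theta-\mu_2$. Since $d\mu/d\theta=(\theta-\mu)E/(2(1-\theta^2))$, the difference $\mu_1-\mu_2$ would decrease there. It tends to $0$ as $\theta\to0$, so this contradicts $\mu_1>\mu_2$.

Let $a_1,a_2>0$. The limiting slopes $\theta_{\infty,1}$ and $\theta_{\infty,2}$ differ, since otherwise the graphs would be dilates of each other. The smaller one is $\bar\theta=\sup\mathcal I$. If $\bar\theta=\theta_{\infty,1}$, then $\mu_1\to\bar\theta<\mu_2(\bar\theta)$, which is impossible. So $\bar\theta=\theta_{\infty,2}$, and $\ell_1-\ell_2\to-\infty$ as $\theta\to\bar\theta$. By (\ref{ell}), this excludes $E_1>E_2$ on $(\theta_0,\bar\theta)$.
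\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{linear}}]
If $d$ is constant or has empty domain, then $N_c=0$. If $T_1T_2\le0$ or $a_1a_2=0$, then $d$ is affine or $d''$ never vanishes, so $N_c\le2$. In the remaining case we may reverse time so that $T_1,T_2>0$, and apply Lemma~\ref{crit}. Thus $N_c\le3$, and
\begin{equation}\label{three}
N_c=3\quad\text{implies}\quad T_1T_2>0\ \text{ and }\ a_1a_2<0 .
\end{equation}
This proves the second assertion of the theorem.

To count the other cycles, we reverse time if necessary so that $b\le0$. The non-crossing points form the segment $\Sigma=\{0\}\times[b,0]$, whose interior is attracting. An orbit can leave $\Sigma$ only along the right orbit tangent at $(0,b)$, when $a_1>0$, or along the left orbit tangent at $(0,0)$, when $a_2>0$. Its continuation until it returns to $\Sigma$ is unique, and for $b<0$ so is its whole forward continuation. A cycle counted by $N_s$ must leave $\Sigma$, so $N_s\le2$.

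The tangent orbit returns to the $y$-axis only if its subsystem has a real unstable focus or a real center. A center gives a closed orbit that is not isolated. So a cycle leaving $\Sigma$ on the right requires $a_1>0$ and $T_1>0$, and one leaving on the left requires $a_2>0$ and $T_2<0$.

{\it Claim. Let $a_1>0$ and $T_1>0$, and suppose that $\hat r_1$ is the left endpoint of the domain of $d$. If a cycle leaves $\Sigma$ on the right, then $d(\hat r_1+)\le0$.}

Suppose that $d(\hat r_1+)>0$. The right tangent orbit returns at $(0,y_1)$, where $y_1=b+2\hat r_1$. For $r$ slightly larger than $\hat r_1$, the left subsystem has an orbit from $(0,y_2)$ to $(0,y_3)$, where $y_2=m_2(r)+r$ and $y_3=m_2(r)-r$. Since $m_1(\hat r_1+)=\hat r_1$, our assumption gives $0<y_2<y_1$ and $y_3<b$. These two pieces of orbit and the segments $[y_2,y_1]$ and $[y_3,b]$ of the $y$-axis bound a closed region containing $\Sigma$. The flow crosses both segments outward. The tangent orbit leaves this region at $(0,y_1)$ and cannot come back. This proves the claim.

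Suppose that $N_c=3$ and $N_s\ge1$. After exchanging the subsystems if necessary, a cycle leaves $\Sigma$ on the right. By (\ref{three}), $T_1,T_2>0$ and $a_1>0>a_2$. So the domain of $d$ begins at $\hat r_1$, and $d'(\hat r_1+)=-1-m_2'(\hat r_1)<0$. By Rolle's theorem and Lemma~\ref{crit}, all zeros of $d'$ lie in the closed interval between the first and last zeros of $d$. Hence $d$ decreases up to its first zero, so $d(\hat r_1+)>0$. This contradicts the claim. Therefore $N_c=3$ implies $N_s=0$.

Suppose that $N_s=2$. Then one cycle leaves $\Sigma$ on each side, so $a_1,a_2>0$ and $T_1>0>T_2$. The domain of $d$ is $(\max\{\hat r_1,\hat r_2\},\infty)$, and $d''>0$. After exchanging the subsystems if necessary, $\hat r_1\ge\hat r_2$. The claim gives $d(\hat r_1+)\le0$, so $d$ has at most one zero, and it is simple. Therefore $N_s=2$ implies $N_c\le1$.

In all other cases $N_c\le2$ and $N_s\le1$. Hence $N_c+N_s\le3$.
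\end{proof}

\end{document}
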